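\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{dfn}{Definition}

\title{Asymptotic fields of massive particles\\ in arbitrary positive energy representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the asymptotic creation and annihilation operators of a massive particle exist on all states of bounded energy, as norm limits, in every factorial positive energy representation of a local theory in four dimensions. No vacuum vector, mass gap or asymptotic completeness is assumed. The only condition is Herbst's bound, with exponent larger than one, on the two-point function in the vacuum seen at spatial infinity.
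\end{abstract}

\section{Introduction}\label{int}

The Haag-Ruelle theory \cite{ha58,ru62,he65} constructs asymptotic fields on vectors which are built from the vacuum by the asymptotic fields themselves. The restriction comes from the method: the time derivative of a creation operator is commuted to the right until it meets the vacuum. The extensions to masses embedded in the continuum \cite{he71,dy05,he14,du17} share this feature; see \cite{bd23} for a survey. Whether the limits exist on an arbitrary state is a different question. For massless particles it is answered by Huygens' principle \cite{bu77,bu82}, and in Hamiltonian models by the explicit form of the interaction \cite{dg99}. For massive particles in the general local setting we know of no answer in the literature, even when the mass is isolated, unless asymptotic completeness is assumed. The closest results, due to Dybalski and G\'erard \cite{dg14} and to Kruse \cite{kr24}, concern particle detectors in the vacuum sector of theories with mass gaps, and restrict the velocities or the states.

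In electrodynamics the question cannot be avoided. A charged sector has no vacuum vector and no discrete mass hyperboloid \cite{bu86}, and infravacuum representations have no vacuum vector either. A neutral atom moving in such a background should nevertheless be a particle of sharp mass. Herdegen \cite{he14} proposed to define a particle in these circumstances by the existence of a non-zero limit of a field averaged over distant hyperboloids. He derived the consequences of this hypothesis and checked it in a model \cite{he98} in which the field is free. He left open the problem of finding general conditions under which the limit exists and does not vanish.

Here we solve this problem for local fields. A factorial positive energy representation determines a vacuum state at spatial infinity. Suppose that in this vacuum the spectral weight of a field $\Psi$ and of its adjoint, within distance $\mu$ from the mass $m$ but off the mass shell, is $O(\mu^{2\eta})$ with $\eta>1$. We show that the averages $\Psi_\La[f]$ of $\Psi$ over hyperboloids at distance of order $\La$ then satisfy
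\begin{equation}\label{intro}
 \big\|\big(\Psi_\La[f]-\Psi^\out[f]\big)E(\Delta)\big\|\leq C\La^{-\delta}
\end{equation}
for every bounded set $\Delta$ of energy-momenta and every $\delta<\frac12\min\{\eta-1,1\}$. The limits obey canonical relations, and the whole representation space splits into their Fock space and a background. They are non-zero exactly when $\Psi$ creates a particle of mass $m$ from the vacuum at infinity. The usual time-averaged Haag-Ruelle operators are covered as well, so the LSZ asymptotic condition holds on all states of bounded energy.

To apply Cook's method to an arbitrary state one must know that an operator which nearly annihilates the vacuum also nearly annihilates that state, at all but a few places. Buchholz's bound \cite{bu90} gives this for operators which lower the energy (see also \cite{he14b}). The source term of the field equation is not of this kind. Our main tool, Theorem~\ref{small}, supplies the missing estimate for arbitrary local operators. It combines a double commutator inequality with a quantitative form of the analyticity argument of Borchers \cite{bo67} and Hegerfeldt \cite{hg74}. Related bounds, for the response of a local detector to particular states, appear in \cite{fc26}. Unlike in \cite{du17}, no strengthened Reeh-Schlieder property is postulated.

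In Section~\ref{vac} we state the assumptions and construct the vacuum at infinity. Section~\ref{loc} contains the estimates for local operators, and Section~\ref{asy} applies them to averages over hyperboloids. The main results are Theorems~\ref{exist} and~\ref{fock} of Section~\ref{par}. In Section~\ref{hr} we return to the Haag-Ruelle setting and discuss the condition $\eta>1$. Two standard facts, on wave packets and on two-point functions, are put in the form we need in the Appendix.

\section{Local fields and the vacuum at infinity}\label{vac}

The interior of the future light-cone is denoted by $V_+$ and the future unit hyperboloid by $H_+$, with the measure $d\mu(v)=d^3v/v^0$. We fix a Minkowski basis and a unit of length. We put $|x|=|x^0|+|\vec x|$, so that $\C_R=\{|x|\leq R\}$ is a double cone; its volume is $|\C_R|$. Fourier transforms are defined by $\wh\vp(p)=(2\pi)^{-2}\int\vp(x)e^{ip\cdot x}dx$.

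Translations act in a Hilbert space $\Hc$ by a continuous unitary group $U(x)=e^{iP\cdot x}$ with spectrum in $\overline{V_+}$. We write $H=P^0$, denote by $E_r$ the spectral projection for $H\leq r$, and put $\D=\bigcup_rE_r\Hc$. For a bounded operator $A$,
\[
 A(x)=U(x)AU(-x)\,,\qquad A(\vec x)=A(0,\vec x)\,,\qquad A(\vp)=\int\vp(x)A(x)\,dx\,.
\]
The energy-momentum transfer of $A(\vp)$ lies in $\supp\wh\vp$. The symbol $A^\sharp$ stands for $A$ or $A^*$.

\begin{ass}\label{ass}
There is an increasing family $\F(R)$, $R>0$, of unital $C^*$-algebras on $\Hc$, generating a $C^*$-algebra $\F$, such that:
\begin{itemize}
\item[(i)] For $A\in\F(R)$ the function $x\mapsto A(x)$ is norm continuous and $A(x)\in\F(R+|x|)$.
\item[(ii)] $\F$ has a $\mathbb Z_2$-grading which is compatible with the translations and with each $\F(R)$. If $A\in\F(R)$ and $B\in\F(R')$ are homogeneous and $|\vec x|\geq|x^0|+R+R'$, then $A$ and $B(x)$ anticommute if both are odd, and commute otherwise.
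\item[(iii)] The von Neumann algebra $\F''$ is a factor.
\end{itemize}
\end{ass}

Elements of the algebras $\F(R)$ are called local. An element is smooth if $x\mapsto A(x)$ is infinitely differentiable in norm. Norm continuity is the usual regularization, achieved by smearing. The algebra $\F$ may be generated by a single field, and nothing is required of its commutators with other operators on $\Hc$. Lorentz transformations are not used.

Fix a smooth function $g\geq0$ on $\mathbb R^3$ with support in the unit ball and integral one, and put $A_\rho=\int g(\vec z)A(\rho\vec z)\,d^3z$ for $\rho\geq0$. The following inequality between quadratic forms is in the spirit of \cite{bu90}. It holds in every translation covariant positive energy representation of~$\F$.

\begin{lem}\label{sum}
Let $A_1,\ldots,A_n\in\F(L)$ be even, self-adjoint and smooth, with $\|A_i\|\leq1$ and $\|\p_\mu A_i\|\leq1/L$. For all $0\leq\rho<\rho'$, $\tau>0$ and all points $\vec x_i$,
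\begin{equation}\label{fsum}
 \pm\sum_i(A_{i,\rho'}-A_{i,\rho})(\vec x_i)\leq\tau H+\frac{CL^2}{\tau}\sum_{i,j}\frac1{L+\rho+|\vec x_i-\vec x_j|}\,,
\end{equation}
where $C$ depends only on $g$.
\end{lem}

\begin{proof}
Let $X$ be self-adjoint and smooth, let $e\in\overline{V_+}$, and put $\dot X=e^\mu\p_\mu X=i[e\cdot P,X]$. For real $t$,
\[
 0\leq e^{itX}(e\cdot P)e^{-itX}=e\cdot P-\int_0^te^{it'X}\dot Xe^{-it'X}dt'
 \leq e\cdot P-t\dot X+\tfrac12t^2\|[X,\dot X]\|\,.
\]
Taking $t=\pm1/\tau$ and $e=e_0\pm e_k$, $k=1,2,3$, we obtain
\begin{equation}\label{dX}
 \pm\p_kX\leq\tau H+\frac1{2\tau}\big(\|[X,\p_0X]\|+\|[X,\p_kX]\|\big)\,.
\end{equation}
Differentiation of $A_\rho$ with respect to $\rho$ shows that the sum on the left of \eqref{fsum} equals $\sum_k\p_kX_k$, where
\[
 X_k=\sum_i\int G^k(\vec y)A_i(\vec x_i+\vec y)\,d^3y\,,\qquad
 G^k(\vec y)=y^k\int_\rho^{\rho'}g(\vec y/t)\frac{dt}{t^4}\,.
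\]
The functions $G^k$ have compact support and $|G^k(\vec y)|\leq C(\rho+|\vec y|)^{-2}$. The convolution of this majorant with itself is at most $C(\rho+|\vec y|)^{-1}$. By locality,
\[
 \|[X_k,\p_\mu X_k]\|\leq\frac CL\sum_{i,j}\int_{|\vec z|\leq2L}\frac{d^3z}{\rho+|\vec x_i-\vec x_j-\vec z|}
 \leq CL^2\sum_{i,j}\frac1{L+\rho+|\vec x_i-\vec x_j|}\,.
\]
It remains to apply \eqref{dX} with $\tau/3$ in place of $\tau$.
\end{proof}

That a positive energy representation has a vacuum at infinity is known \cite{bo65,bw92}. We include a proof of the version we need.

\begin{pr}\label{vacuum}
There is a translation invariant state $\w$ on $\F$, vanishing on odd elements, such that
\begin{equation}\label{mean}
 \mathrm{w}\!-\!\lim_{\rho\to\infty}A_\rho=\w(A)\mathbf 1\qquad\text{for all even }A\in\F\,.
\end{equation}
Its GNS representation satisfies the spectrum condition, and \eqref{mean} holds there too.
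\end{pr}

\begin{proof}
For $A$ even, self-adjoint, local and smooth, Lemma~\ref{sum} with $\tau=\rho^{-1/2}$ gives
\begin{equation}\label{cauchy}
 \pm(A_{\rho'}-A_\rho)\leq C_A\,\rho^{-1/2}(H+1)\,,\qquad\rho'>\rho\,.
\end{equation}
Hence $A_\rho$ converges weakly, and by linearity and density the same is true for all even $A$. By locality the limit lies in the center of $\F''$, so it is a number $\w(A)$. Extended by zero on odd elements, $\w$ is a translation invariant state.

Let $K=A(\chi)$, where $A$ is homogeneous and $\wh\chi$ is smooth with compact support in a half-space $e\cdot p<0$, $e\in V_+$. Suppose that $\w(K^*K)>0$. By \eqref{mean}, for each $\xi\neq0$ there is an $\vec x$ with $K(\vec x)\xi\neq0$. Starting from $\xi\in\D$ and iterating, we reach a non-zero vector on which $e\cdot P$ is negative, which is impossible. Thus $\w(K^*K)=0$ for all such $K$. This is the spectrum condition in the GNS representation.

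Finally, let $A$ be as in \eqref{cauchy} and let $B$ be homogeneous and smooth. For a unit vector $\xi\in\D$, the vectors $BU(-\vec x)\xi$ have mean energy bounded uniformly in $\vec x$. Evaluate \eqref{cauchy}, with $\rho'\to\infty$, on these vectors and average over $\vec x$ as in \eqref{mean}. The result is $|\w(B^*(A_\rho-\w(A))B)|\leq C\rho^{-1/2}$, which implies \eqref{mean} in the GNS representation.
\end{proof}

We denote the GNS vector by $\W$, and write $A\W$ for the action of $A\in\F$ on it. The translations in that representation are $U_\w(x)=e^{iP_\w\cdot x}$, and $Q(I)$ are the spectral projections of the mass operator $(P_\w^2)^{1/2}$. We stress that $\W$ need not be a vector of $\Hc$.

\section{Operators which are small on the vacuum}\label{loc}

The results of this section hold, with the same proofs, in $\Hc$ and in the GNS representation of $\w$.

\begin{dfn}
A sequence $\vec x_1,\ldots,\vec x_n$ is $\beta$-sparse if $\sum_{j<i}|\vec x_i-\vec x_j|^{-1}\leq(10\beta)^{-1}$ for every $i$.
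\end{dfn}

Let $0<\ell\leq\beta$ and $\theta>0$. We consider operators $Z_i=Y_i(\phi_i)$, where $Y_i\in\F(\ell)$ are homogeneous and
\begin{equation}\label{class}
 \|Y_i\|\leq1\,,\quad\|Y_i\W\|\leq(\ell/\beta)^2\theta\,,\quad
 \supp\phi_i\subseteq\C_\ell\,,\quad|\phi_i|\leq|\C_\ell|^{-1}\,.
\end{equation}

\begin{thm}\label{small}
For every integer $k\geq1$ and every $\gamma\in(0,\frac12)$ there is a constant $C$, independent of all other data, such that for $\beta$-sparse sequences
\begin{equation}\label{fsmall}
 \big\|Z_1(\vec x_1)\cdots Z_n(\vec x_n)\,e^{-\beta H}\big\|\leq C^n\big(\theta^{1-2\gamma}+(\ell/\beta)^k\big)^n\,.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\theta\leq1$. Denote the product by $Z$ and put $W(b)=\|Ze^{-bH}\|\leq1$.

(a) For each $L\in[\ell,\beta]$ we construct a projection $F$ such that
\begin{gather}
 \|Z(te_0)F\|\leq(2K\theta^{1-\gamma})^n\quad\text{for }|t|\leq L\,,\label{F1}\\
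 \|(1-F)e^{-\delta H}\|\leq\tfrac12\quad\text{for }\delta=C_0L/n\,,\label{F2}
\end{gather}
where $K\geq1$ and $C_0\geq1$ depend only on $\gamma$. Put
\[
 B_i=|\C_\ell|^{-1}\int_{\C_{3L}}(Y_i^*Y_i)(y)\,dy\,,\qquad T_i=\big(1+(K\theta)^{-2}B_i\big)^{-1}\in\F(4L)\,.
\]
Then $\w(B_i)\leq81\theta^2$, so $\w(1-T_i)\leq81K^{-2}$. For $|y|\leq2L$ the Schwarz inequality gives $Z_i(y)^*Z_i(y)\leq B_i$, and therefore $\|Z_i(y)T_i\|\leq K\theta/2$.

Let $S_i$ be the average of $T_i(y)$ with a fixed smooth probability density on $\C_1$, rescaled to $\C_L$. Then $S_i\in\F(5L)$, $0\leq S_i\leq1$, $\|\p_\mu S_i\|\leq C/L$, and $\|Z_i(te_0)S_i\|\leq K\theta/2$ for $|t|\leq L$. Let $\Pi_i$ be the spectral projection of $S_i(\vec x_i)$ for the interval $[\frac12,1]$. It satisfies
\[
 \|Z_i(t,\vec x_i)\Pi_i\|\leq K\theta\quad(|t|\leq L)\,,\qquad1-\Pi_i\leq2\big(1-S_i(\vec x_i)\big)\,.
\]
The points are at least $10L$ apart. So for $j\neq i$ the projection $\Pi_j$ commutes with $\Pi_i$ and with $Z_i(t,\vec x_i)$, $|t|\leq L$.

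Let $F$ be the spectral projection on which $\sum_i(1-\Pi_i)\leq\gamma n$. It is a sum of at most $2^n$ products of the projections $\Pi_i$ and $1-\Pi_i$, each with at least $(1-\gamma)n$ factors of the first kind. This proves \eqref{F1}.

For sparse points $\sum_{i,j}L^2(L+|\vec x_i-\vec x_j|)^{-1}\leq2nL$. Lemma~\ref{sum} with $\rho=0$ and $\rho'\to\infty$, together with \eqref{mean}, yields
\[
 1-F\leq\frac2{\gamma n}\sum_i\big(1-S_i(\vec x_i)\big)
 \leq\frac2{\gamma n}\Big(\frac{81n}{K^2}+\tau H+\frac{CLn}\tau\Big)\,.
\]
Choose $K$ large and $\tau$ a large multiple of $L$. Then $1-F\leq\frac14(1+2\delta H)$ with $\delta=C_0L/n$. Since $(1+t)e^{-t}\leq1$, this implies \eqref{F2}.

(b) The function $f(z)=Ze^{izH}F$ is analytic for $\operatorname{Im}z>0$, strongly continuous up to the real axis, and $\|f(z)\|\leq W(\operatorname{Im}z)\leq1$. On $[-L,L]$ it obeys the bound \eqref{F1}. Choose $\gamma'\in(0,1)$, depending only on $\gamma$, so that the harmonic measure of $[-L,L]$ is at least $1-\gamma$ at every point of the segment
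\[
 \Sigma=\{t+i\gamma'L:\ |t|\leq L/2\}\,.
\]
The two-constants theorem, applied to matrix elements, gives
\begin{equation}\label{Sigma}
 \|f(z)\|\leq(2K\theta^{1-2\gamma})^n\qquad\text{for }z\in\Sigma\,.
\end{equation}
Moreover, inserting $F+(1-F)$ between $e^{-b'H}$ and $e^{-\delta H}$ and using \eqref{F2}, we find
\begin{equation}\label{step}
 W(b'+\delta)\leq\|f(ib')\|+\tfrac12W(b')\,.
\end{equation}

(c) Put $w(b)=\theta^{1-2\gamma}+(\ell/b)^k$. Let $M$ be the smallest number $\geq1$ such that $W(b)\leq Mw(b)^n$ for all $0<b\leq\beta$; it is finite. We have to show that $M\leq C^n$. Set $c=[2(k+1)C_0]^{-1}\leq\frac14$. If $b\leq\ell/c$, then $W(b)\leq c^{-kn}w(b)^n$.

If $\ell/c<b\leq\beta$, use (a) and (b) with $L=cb$. In the half-plane $\operatorname{Im}z\geq\gamma'L$ we have
\[
 \|f(z)\|\leq W(\gamma'cb)\leq M(\gamma'c)^{-kn}w(b)^n\,,
\]
and on the part $\Sigma$ of its boundary $\|f(z)\|\leq(2K)^nw(b)^n$ by \eqref{Sigma}. The harmonic measure of $\Sigma$ at the points $ib'$, $b/2\leq b'\leq b$, is at least some $\alpha>0$ depending only on $k$ and $\gamma$. A second use of the two-constants theorem gives
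\[
 \|f(ib')\|\leq C_1^nM^{1-\alpha}w(b)^n\,,\qquad C_1=\max\{2K,(\gamma'c)^{-k}\}\,.
\]
By the choice of $c$, exactly $(k+1)n$ steps of length $\delta$ lead from $b/2$ to $b$. Iterating \eqref{step} and using $w(b/2)\leq2^kw(b)$, we get
\begin{align*}
 W(b)&\leq2C_1^nM^{1-\alpha}w(b)^n+2^{-(k+1)n}W(b/2)\\
 &\leq\big(2C_1^nM^{1-\alpha}+\tfrac12M\big)w(b)^n\,.
\end{align*}
Thus either $M\leq c^{-kn}$ or $M^\alpha\leq4C_1^n$.
\end{proof}

The theorem limits the number of places at which a state of bounded energy can respond to the operators $Z_i$.

\begin{col}\label{count}
Let $Z_1,\ldots,Z_N$ be as in \eqref{class}, with $1\leq\ell\leq\beta$, and let the points $\vec x_1,\ldots,\vec x_N$ be at least $4\ell$ apart. For unit vectors $\xi$ in the range of $E_r$,
\begin{equation}\label{fcount}
 \sum_{i=1}^N\|Z_i(\vec x_i)\xi\|^2\leq C\Big[\frac{\beta^6}{\ell^3}+N\big(\theta^{1-2\gamma}+(\ell/\beta)^k\big)^2\Big]\,,
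\end{equation}
where $C$ depends only on $r$, $k$ and $\gamma$.
\end{col}

\begin{proof}
The operators $c_i=(Z_i^*Z_i)(\vec x_i)$ commute and lie between $0$ and $1$. Let $n$ be the smallest integer $\geq\beta$.

Suppose that fewer than $n$ of the points have been chosen. Let $\mathcal B$ be the set of the remaining points at which the sum of inverse distances to the chosen ones exceeds $(10\beta)^{-1}$. Because the points are separated, for each chosen $\vec x_j$ we have $\sum_{\vec x\in\mathcal B}|\vec x-\vec x_j|^{-1}\leq C|\mathcal B|^{2/3}/\ell$. Hence $|\mathcal B|/(10\beta)\leq Cn|\mathcal B|^{2/3}/\ell$, that is, $|\mathcal B|\leq C(n\beta/\ell)^3$. So a sparse sequence of length less than $n$ can be continued by any of the points, with at most $N_0=C\beta^6/\ell^3$ exceptions.

Summing successively over $i_n,\ldots,i_1$ in the joint spectral representation of the $c_i$, we obtain
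\[
 \Big(\sum_ic_i-N_0\Big)_+^n\leq\sum_{\text{sparse}}c_{i_1}\cdots c_{i_n}\,.
\]
By locality the expectation of a term on the right is $\|Z_{i_1}(\vec x_{i_1})\cdots Z_{i_n}(\vec x_{i_n})\xi\|^2$. This is at most $e^{2rn}$ times the square of the right-hand side of \eqref{fsmall}. There are at most $N^n$ terms, and Jensen's inequality gives \eqref{fcount}.
\end{proof}

\section{Asymptotic relations}\label{asy}

From now on a mass $m>0$ is fixed.

\begin{dfn}\label{aver}
For $u\in C_0^\infty(V_+)$, $\La\geq1$ and $A\in\F$ we denote
\begin{equation}\label{faver}
 A_\La(u)=A(\vp_\La)\,,\qquad\vp_\La(x)=\La^{-5/2}u(x/\La)\,e^{-im\sqrt{x^2}}\,.
\end{equation}
\end{dfn}

Let $\nu_A$ be the spectral measure of $P_\w$ in the vector $A\W$, and let $B_\mu(p)=\{q:|q-p|\leq\mu\}$. The following theorem converts information about $\nu_A$ into a bound valid for all states of bounded energy in $\Hc$.

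\begin{thm}\label{main}
Let $J$ be local and homogeneous, and let $0\leq\kappa\leq3$. Suppose that for small $\mu>0$, uniformly for $p$ in compact subsets of $mH_+$,
\begin{equation}\label{order}
 \nu_J(B_\mu(p))\leq C\mu^{3+2\kappa}\,.
\end{equation}
Then for all $u$, $r$ and $\delta>0$ there is a constant $C$ such that
\begin{equation}\label{fmain}
 \|J_\La(u)^\sharp E_r\|\leq C\La^{\delta-\kappa/2}\,.
\end{equation}
\end{thm}

We shall use a variant of Buchholz's lemma (\cite{bu90}, Lemma~2.1).

\begin{lem}\label{buch}
Let $T$ and $T^*$ be bounded on each $E_r\Hc$, and let $T$ have energy transfer at least $d>0$. Then, for either sign,
\[
 \|T^\sharp E_r\|^2\leq(1+r/d)\,\big\|E_r[T^*,T]_\pm E_r\big\|\,.
\]
\end{lem}

\begin{proof}
We have $\|T^*E_r\|=\|E_{r-d}T^*E_r\|\leq\|TE_{r-d}\|$. Therefore $\|TE_r\|^2\leq\|E_r[T^*,T]_\pm E_r\|+\|TE_{r-d}\|^2$. Iterate until the energy is negative.
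\end{proof}

The rest of this section is the proof of Theorem~\ref{main}. Fix an integer $n\geq5$ and put
\[
 \ep=\frac1{2n}\,,\qquad\ell_j=\La^{j\ep}\,,\qquad s=\ell_n=\La^{1/2}\,,\qquad\sigma=\kappa+\tfrac32\leq\tfrac92\,.
\]
We may take $\La$ large. A quantity is called negligible if it is $O(\La^{-N})$ for every $N$. For $p\in mH_+$ we use the notation
\[
 A\{\psi\}=\int\psi(y)e^{-ip\cdot y}A(y)\,dy\,,\qquad\text{so that}\quad A\{\psi\}\{\psi'\}=A\{\psi*\psi'\}\,.
\]
All estimates will be uniform for $p$ in a compact set.

Choose $\zeta\in C_0^\infty(\C_2)$ whose translates by $\mathbb Z^4$ add up to one. For $a\in s\mathbb Z^4$ within distance $2s$ of $\La\supp u$, put $p_a=ma/\sqrt{a^2}$ and
\[
 \psi_a(y)=\zeta(y/s)\,u\big((a+y)/\La\big)\exp\Big[-i\big(m\sqrt{(a+y)^2}-p_a\cdot y\big)\Big]\,.
\]
The momenta $p_a$ stay in a compact set. The phase is stationary at $y=0$, its derivatives of order $l\geq2$ are $O(\La^{1-l})$, and $s^2=\La$. Hence
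\begin{equation}\label{symb}
 \supp\psi_a\subseteq\C_{3s}\,,\qquad|\p^\alpha\psi_a|\leq C_\alpha s^{-|\alpha|}\,.
\end{equation}
With the convention that $p=p_a$ in the term with index $a$, we have
\begin{equation}\label{cells}
 J_\La(u)=\La^{-5/2}\sum_aJ\{\psi_a\}(a)\,.
\end{equation}

\begin{lem}\label{slab}
Let $\ell=\ell_j$ with $1\leq j\leq n-1$. Let $Y_a\in\F(2\ell)$ have the parity of $J$ and norm at most one, and let $\psi_a$ be any functions satisfying \eqref{symb}. Assume that either $j=n-1$, or $\|Y_a\W\|$ and $\|Y_a^*\W\|$ are negligible uniformly in $a$. Then
\[
 T=\La^{-5/2}\sum_aY_a\{\psi_a\}(a)\qquad\text{satisfies}\qquad\|T^\sharp E_r\|\leq C\La^{3\ep-3/2}\ell^{9/2}\,.
\]
\end{lem}

\begin{proof}
A partition of unity on the scale $\ell$ gives $T=\La^{-5/2}\ell^4\sum_{a,z}Z_{az}$, where $z\in\ell\mathbb Z^4$ and
\[
 Z_{az}=Y_a(\phi_{az})(z)\,,\qquad\phi_{az}(y)=\ell^{-4}\zeta(y/\ell)\,\psi_a(z+y-a)\,e^{-ip_a\cdot(z+y-a)}\,.
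\]
For each $z$ only a bounded number of $a$ contribute. Fix $z^0$ and let $T'$ be the sum of the $Z_{az}$ with this value of $z^0$. It has $O((\La/\ell)^3)$ terms. We claim that for unit vectors $\xi\in E_r\Hc$
\begin{equation}\label{row}
 \sum_{a,\vec z}\big(\|Z_{az}\xi\|^2+\|Z_{az}^*\xi\|^2\big)\leq C\La^{6\ep}\ell^3\,.
\end{equation}
If $j=n-1$, then $(\La/\ell)^3=\La^{6\ep}\ell^3$ and the claim is trivial. In the other case, split the terms into a bounded number of families in which the points $\vec z$ are at least $8\ell$ apart. Apply Corollary~\ref{count} to the vector $U(-z^0e_0)\xi$, with $2\ell$ in place of $\ell$ and with $\beta=2\La^\ep\ell$, $\gamma=\frac14$, $k=4n$. Since $\theta$ can be taken negligible, the second term in \eqref{fcount} is bounded, and the first one gives \eqref{row}.

In the (anti-)commutator $[T'^*,T']_\pm$, with the sign of the parity of $J$, each $Z_{az}$ is paired with a bounded number of neighbors. By the Schwarz inequality and \eqref{row},
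\[
 \|E_r[T'^*,T']_\pm E_r\|\leq C\La^{6\ep}\ell^3\,.
\]
The function $\phi_{az}$ is $e^{-ip_a\cdot y}$ times a function which is smooth on the scale $\ell\geq\La^\ep$, and $p_a^0\geq m$. So $T'$ differs by an operator of negligible norm from an operator with energy transfer at least $m/2$. Lemma~\ref{buch} gives $\|T'^\sharp E_r\|\leq C\La^{3\ep}\ell^{3/2}$. Finally, $z^0$ takes $O(\La/\ell)$ values.
\end{proof}

The operator $J$ is small on the vacuum only like a power, while its norm is not small at all. We shall split it into parts, one for each scale, whose norms decrease with the scale. Choose $\phi\in C_0^\infty(\C_1)$ with integral one and with vanishing moments of orders $1,\ldots,8n$. Put $\phi_j(y)=\ell_j^{-4}\phi(y/\ell_j)$.

\begin{lem}\label{dec}
For each $p$ there are operators $G\in\F(2\ell_{n-1})$ and $D_j\in\F(2\ell_j)$, of the parity of $J$, such that
\begin{gather}
 J\{\phi_1*\cdots*\phi_{n-1}\}=G-\sum_{j=1}^{n-1}D_j\{\phi_{j+1}*\cdots*\phi_{n-1}\}\,,\label{fdec}\\
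 \|G\|\leq C\La^{25\ep}\ell_{n-1}^{-\sigma}\,,\qquad\|D_j\|\leq C\La^{25\ep}\ell_j^{-\sigma}\,,\label{ndec}
\end{gather}
and $\|D_j^\sharp\W\|$ are negligible. (The last term of the sum is $D_{n-1}$.)
\end{lem}

\begin{proof}
Put $Z_0=J$ and $Z_j=Z_{j-1}\{\phi_j\}$. Then $\|Z_j\|\leq C$, and $Z_j\in\F(2\ell_j)$ for $j\geq1$. Since $\nu_J$ is finite, \eqref{order} holds for all $\mu>0$, and
\begin{equation}\label{ZW}
 \|Z_j\W\|^2\leq C\int(1+\ell_j|q-p|)^{-10}\,d\nu_J(q)\leq C\ell_j^{-2\sigma}\,.
\end{equation}
By the spectrum condition, $\|Z_j^*\W\|$ is negligible for $j\geq1$.

Let $\Theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Define
\[
 b_j=\La^{20\ep}\ell_j^{-\sigma}\,,\qquad G_j=Z_j\,\Theta\big(Z_j^*Z_j/b_j^2\big)\,,\qquad R_j=Z_j-G_j\,.
\]
Then $\|G_j\|\leq2b_j$ and $\|R_j^*\W\|\leq\|Z_j^*\W\|$. For $j\leq3$ we have $b_j\to\infty$, so $R_j=0$. We show that $\|R_j\W\|$ is negligible for $4\leq j\leq n-1$.

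Work in the GNS representation of $\w$. Apply Theorem~\ref{small} to a single factor, a constant multiple of $Z_{j-2}=Z_{j-3}\{\phi_{j-2}\}$, with $\ell=\ell_{j-2}$ and $\beta=\ell_{j-1}$. By \eqref{ZW} we may take $\theta=\La^{16\ep}\ell_j^{-\sigma}$, and this number is at least $\La^{-9/4}$. With $\gamma=\ep/5$ and $k=6n$ we get
\[
 \big\|Z_{j-2}\exp(-\ell_{j-1}P_\w^0)\big\|\leq C\La^{17\ep}\ell_j^{-\sigma}\,.
\]
Let $E'$ be the projection for $P_\w^0\leq1/\ell_{j-1}$. As $Z_j$ is an integral of translates of $Z_{j-2}$ with a weight of bounded $L^1$-norm, it follows that $\|Z_jE'\|\leq\La^{-\ep}b_j$.

Up to a term of negligible norm, $Z_j$ has energy-momentum transfer within $\La^{\ep/2}/\ell_j$ of $p$. Up to such a term, therefore, $Z_j^*Z_j$ has energy transfer at most $2\La^{-\ep/2}/\ell_{j-1}$. So for each fixed $l$ the vectors $(Z_j^*Z_j)^l\W$ and $(E'Z_j^*Z_jE')^l\W$ differ negligibly. Consequently
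\[
 \|R_j\W\|\leq Cb_j^{-2l}\,\|(Z_j^*Z_j)^l\W\|\leq C_l\,\La^{-2l\ep}\,,
\]
and $l$ is arbitrary.

Now put $G=G_{n-1}$ and
\[
 D_j=G_j-G_{j-1}\{\phi_j\}=R_{j-1}\{\phi_j\}-R_j\,.
\]
The first expression gives $\|D_j\|\leq Cb_{j-1}$, hence \eqref{ndec}. The second shows that $\|D_j^\sharp\W\|$ is negligible. Solving the recursion $R_j=R_{j-1}\{\phi_j\}-D_j$ with $R_0=0$, we obtain \eqref{fdec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{symb} and the vanishing of the moments,
\[
 \|\psi_a-\phi_1*\cdots*\phi_{n-1}*\psi_a\|_1\leq Cs^4\La^{-4}\,.
\]
There are $O((\La/s)^4)$ values of $a$. Thus, at the cost of an error $O(\La^{-5/2})$ in norm, $J$ may be replaced in each term of \eqref{cells} by the operator \eqref{fdec} with $p=p_a$. The functions $\phi_{j+1}*\cdots*\phi_{n-1}*\psi_a$ again satisfy \eqref{symb}. We obtain $n$ sums, to each of which Lemma~\ref{slab} applies after division by the bound \eqref{ndec}. The sum belonging to the scale $\ell_j\leq\La^{1/2}$ contributes at most
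\[
 C\La^{28\ep-3/2}\,\ell_j^{\,3-\kappa}\leq C\La^{28\ep-\kappa/2}\,.
\]
Choose $n$ so that $28\ep\leq\delta$.
\end{proof}

\section{Asymptotic fields and particles}\label{par}

\begin{dfn}\label{reg}
A homogeneous, smooth, local operator $\Psi$ has exponent $\eta>0$ at the mass $m$ if, for small $\mu>0$,
\begin{equation}\label{herbst}
 \big\|Q\big([m-\mu,m+\mu]\setminus\{m\}\big)\Psi^\sharp\W\big\|\leq C\mu^\eta
\end{equation}
holds both for $\Psi$ and for $\Psi^*$. We call $\Psi$ regular if it has an exponent $\eta>1$.
\end{dfn}

This is Herbst's condition \cite{he71,dy05}. It concerns only two-point functions in the state $\w$. If $m$ is isolated in the mass spectrum of the vacuum, it holds with every $\eta$.

To $u\in C_0^\infty(V_+)$ we assign the function $f_u\in C_0^\infty(H_+)$,
\[
 f_u(v)=e^{3\pi i/4}\Big(\frac{2\pi}m\Big)^{3/2}\int_0^\infty\la^{3/2}u(\la v)\,d\la\,.
\]
Given $f\in C_0^\infty(H_+)$ and $h\in C_0^\infty(0,\infty)$ with integral one, the choice
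\begin{equation}\label{uf}
 u(\la v)=e^{-3\pi i/4}\Big(\frac m{2\pi}\Big)^{3/2}\la^{-3/2}h(\la)f(v)
\end{equation}
has $f_u=f$. In this case we write $\Psi_\La[f]$ for $\Psi_\La(u)$. Explicitly,
\begin{equation}\label{hyp}
 \Psi_\La[f]=\int\frac{d\la}\La\,h\Big(\frac\la\La\Big)e^{-i(m\la+3\pi/4)}\Big(\frac{m\la}{2\pi}\Big)^{3/2}\int\Psi(\la v)f(v)\,d\mu(v)\,,
\end{equation}
which is the average introduced in \cite{he14}, multiplied by $m^{3/2}$.

\begin{thm}\label{exist}
Let Assumption~\ref{ass} hold and let $\Psi$ have exponent $\eta>1$. There are operators $\Psi^\out[f]$ and $\Psi^\out[f]^*$ on $\D$, with $\Psi^\out[f]$ linear in $f\in C_0^\infty(H_+)$, such that
\begin{equation}\label{fexist}
 \big\|\big(\Psi_\La(u)^\sharp-\Psi^\out[f_u]^\sharp\big)E_r\big\|\leq C\La^{-\delta}
\end{equation}
for all $u$, all $r$ and all $\delta<\frac12\min\{\eta-1,1\}$. The energy-momentum transfer of $\Psi^\out[f]$ lies in $m\supp f$.
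\end{thm}

\begin{proof}
Put $J=(\Box+m^2)\Psi$. Then $d\nu_J(q)=(q^2-m^2)^2d\nu_\Psi(q)$. By Proposition~\ref{dens} in the Appendix, \eqref{order} holds for $J$ with any $\kappa<1+\min\{\eta,2\}$, and for $\Psi$ with $\kappa=0$.

Suppose first that $f_u=0$. Then
\[
 u_1(\la v)=\la^{-3/2}\int_0^\la t^{3/2}u(tv)\,dt
\]
belongs to $C_0^\infty(V_+)$, and $(\p_\la+\frac3{2\la})u_1=u$. For any smooth function $w$ on $V_+$, with $\la=\sqrt{x^2}$,
\[
 (\Box+m^2)\big(we^{-im\la}\big)=e^{-im\la}\Big[\Box w-2im\Big(\p_\la+\frac3{2\la}\Big)w\Big]\,.
\]
Integrating by parts, we find
\[
 2im\,\Psi_\La(u)=\La^{-1}\Psi_\La(\Box u_1)-\La\,J_\La(u_1)\,.
\]
Theorem~\ref{main}, applied to both terms, shows that
\begin{equation}\label{null}
 f_u=0\qquad\text{implies}\qquad\|\Psi_\La(u)^\sharp E_r\|\leq C\La^{-\delta}\,.
\end{equation}

For general $u$ we have
\[
 \La\frac d{d\La}\Psi_\La(u)=\Psi_\La(u')\,,\qquad u'=-\big(\tfrac52+\la\p_\la\big)u\,.
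\]
Since $\la^{3/2}u'=-\p_\la(\la^{5/2}u)$, the function $f_{u'}$ vanishes. By \eqref{null} the derivative of $\Psi_\La(u)^\sharp E_r$ is $O(\La^{-1-\delta})$ in norm, which gives the limit and the rate. By \eqref{null} again, the limit depends only on $f_u$. The statement on the transfer follows from Proposition~\ref{pack}~(i).
\end{proof}

In particular, $\Psi^\out[f]^\sharp$ maps $\D$ into itself. Products of the operators $\Psi_\La[f]^\sharp$ converge in norm on each $E_r\Hc$ as well, with no condition on the supports of the functions $f$. Indeed, $\|\Psi_\La[f]\|=O(\La^{3/2})$, and by Proposition~\ref{pack}~(i) these operators have bounded energy transfer up to negligible terms.

\medskip\noindent
{\bf Remark}\ \ The convergence \eqref{fexist} is preserved when $\Psi$ is smeared with an integrable function. Hence the strong limit postulated in Assumption~3 of \cite{he14} exists for regular local fields, and it is a norm limit on states of bounded energy. We make no claim about the weak limit without the average over $\la$.

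\medskip
We now identify the limits. Consider the regular operators of one parity, with $[\cdot,\cdot]_+$ in the odd case and $[\cdot,\cdot]_-$ in the even case. Let $\hh_0$ be the linear span of the vectors
\begin{equation}\label{one}
 \psi=f(P_\w/m)\,Q(\{m\})\,\Psi\W
\end{equation}
in the vacuum representation, and let $\hh$ be its closure. Both are invariant under $U_\w$. Let $\Gamma(\hh)$ be the fermionic or bosonic Fock space over $\hh$.

\begin{thm}\label{fock}
(i) The assignment $a^*(\psi)=\Psi^\out[f]$, with $\psi$ as in \eqref{one}, extends to a well-defined linear map on $\hh_0$. With $a(\psi)=a^*(\psi)^*$, the following relations hold on $\D$:
\begin{gather}
 [a(\psi_1),a^*(\psi_2)]_\pm=(\psi_1,\psi_2)\mathbf 1\,,\qquad[a^*(\psi_1),a^*(\psi_2)]_\pm=0\,,\label{ccr}\\
 U(x)a^*(\psi)U(-x)=a^*(U_\w(x)\psi)\,.\label{cov}
\end{gather}
In particular, $\Psi^\out[f]\neq0$ if and only if the vector \eqref{one} is non-zero.\\
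(ii) Let $\Hc_b^\out$ be the closure of the set of vectors in $\D$ annihilated by all $a(\psi)$. It is translation invariant, and there is a unitary operator
\[
 V^\out:\Gamma(\hh)\otimes\Hc_b^\out\to\Hc
\]
which carries the Fock creation operators into $a^*(\psi)$, and $\Gamma(U_\w(x))\otimes U(x)$ into $U(x)$.
\end{thm}

\begin{proof}
(i) Let $K=[\Psi_1^\out[f_1]^*,\Psi_2^\out[f_2]]_\pm$, and let $K_\La$ be the same expression formed with $\Psi_{i\La}[f_i]$. By \eqref{fexist}, $\|E_r(K-K_\La)E_r\|\to0$.

Suppose that $f_1$ and $f_2$ have disjoint supports. Choose $h$ supported so close to $1$ that the two functions \eqref{uf} have spacelike separated supports. Then $K_\La=0$ for large $\La$, so $K=0$.

In general, decompose $f_1$ and $f_2$ by a fine partition of unity on $H_+$. Only pairs of pieces with intersecting supports contribute to $K$, and their energy-momentum transfer lies in a small neighborhood of zero. As the partition is arbitrarily fine, $E_rKE_r$ commutes with the translations. Taking the spatial mean and applying \eqref{mean} to the even operator $K_\La\in\F$, we get
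\[
 \big\|E_r\big(K-\w(K_\La)\big)E_r\big\|\leq\|E_r(K-K_\La)E_r\|\to0\,.
\]
By Proposition~\ref{pack}~(ii), $\Psi_{i\La}[f_i]\W\to\psi_i$ and $\Psi_{i\La}[f_i]^*\W\to0$. Thus $\w(K_\La)\to(\psi_1,\psi_2)$, which is the first relation in \eqref{ccr}.

Let $T$ be a linear combination of operators $\Psi^\out[f]$, and $\psi$ the corresponding combination of the vectors \eqref{one}. Lemma~\ref{buch} now gives $\|T^\sharp E_r\|^2\leq(1+r/m)\|\psi\|^2$. So $T$ depends only on $\psi$.

By the first relation, $X=[a^*(\psi_1),a^*(\psi_2)]_\pm$ commutes with every $a(\psi)$, and hence with $X^*$. Its energy transfer is at least $2m$, so $X=0$ by Lemma~\ref{buch}. Relation \eqref{cov} follows on replacing $\Psi$ by its translate.

(ii) We use the standard argument (cf.\ \cite{dg99}). Invariance of $\Hc_b^\out$ follows from \eqref{cov}. For $\xi\in\D$ annihilated by all $a(\psi)$, let $V^\out$ map the Fock vector created by $\psi_1,\ldots,\psi_l\in\hh_0$, tensored with $\xi$, to $a^*(\psi_1)\cdots a^*(\psi_l)\xi$. By \eqref{ccr} and \eqref{cov}, this defines an isometry with the stated intertwining properties.

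The orthogonal complement $\mathcal N$ of its range is translation invariant, and $\mathcal N\cap\D$ is invariant under all $a(\psi)$. If $\mathcal N\neq0$, it contains a non-zero vector of bounded energy. Each $a(\psi)$ lowers the energy by at least $m$. After finitely many steps we therefore reach a non-zero vector of $\mathcal N$ which belongs to $\Hc_b^\out$, a contradiction.
\end{proof}

Incoming fields are obtained in the same way from the functions $\overline{\vp_\La(-x)}$. They lead to the same space $\hh$. The operator $(V^\out)^*V^{\mathrm{in}}$ is unitary and describes the scattering of these particles on an arbitrary background.

The absence of the particle from the vacuum has consequences for all positive exponents.

\begin{pr}\label{zero}
If $\Psi$ has exponent $\eta>0$ and $Q(\{m\})\Psi\W=0$, then $\|\Psi_\La(u)^\sharp E_r\|\leq C\La^{-\delta}$ for all $\delta<\frac12\min\{\eta,3\}$.
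\end{pr}

\begin{proof}
Apply Theorem~\ref{main} to $J=\Psi$, using Proposition~\ref{dens}.
\end{proof}

\noindent
{\bf Remark}\ \ For regular local fields, a particle in the sense of \cite{he14} is thus the same thing as a Wigner particle of the vacuum at infinity, and it is present in every representation with that vacuum. The tensor product form of the Hilbert space and of the translations, which is built into the model of \cite{he98}, always occurs. On the other hand, a local field whose two-point function has a power-like threshold in place of a pole has a vanishing limit.

\section{Haag-Ruelle case}\label{hr}

Let $F(x)=\int e^{-imv\cdot x}F_0(v)\,d\mu(v)$, with $F_0\in C_0^\infty(H_+)$, be a regular positive energy solution of the Klein-Gordon equation. With $h$ as before, the time-averaged Haag-Ruelle operator is
\[
 \Psi_t(F)=\int t^{-1}h(x^0/t)\,F(x)\,\Psi(x)\,dx\,.
\]

\begin{col}\label{lsz}
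If $\Psi$ is regular, then $\Psi_t(F)^\sharp E_r$ converges in norm as $t\to\infty$, for every $r$, with the rate \eqref{fexist}. The limit of $\Psi_t(F)$ is one of the operators $\Psi^\out[f]$.
\end{col}

\begin{proof}
In the region $x^0>0$, outside a closed cone in $V_+$ containing a neighborhood of $\supp F_0$, the function $F$ decreases rapidly. Inside that cone the stationary phase method gives
\[
 F(\la v)=\la^{-3/2}e^{-im\la}\Big(\sum_{l=0}^2\la^{-l}F^{(l)}(v)+O(\la^{-3})\Big)
\]
uniformly, with smooth functions $F^{(l)}$ supported in $\supp F_0$. Hence
\[
 \Psi_t(F)=\sum_{l=0}^2t^{-l}\,\Psi_t(u_l)+O(t^{-3/2})\,,\qquad u_l(\la v)=h(\la v^0)\la^{-3/2-l}F^{(l)}(v)\,,
\]
in norm, where $\Psi_t(u_l)$ is defined by \eqref{faver}. Apply Theorem~\ref{exist} to each term.
\end{proof}

If $\Hc$ is itself the vacuum representation, then $\W\in\Hc_b^\out$, and the image of $\Gamma(\hh)\otimes\W$ under $V^\out$ is the usual space of Haag-Ruelle scattering states. The corollary extends the asymptotic condition from that space to all vectors of bounded energy. These include states containing pairs of charged particles, radiation, or excitations with no particle interpretation. For an isolated mass the rate is $t^{-\delta}$ with any $\delta<\frac12$.

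On scattering states built on the vacuum any $\eta>0$ is enough \cite{dy05}, and so is a logarithmic condition \cite{he14}. The following considerations on the stronger condition $\eta>1$ are heuristic, and nothing above depends on them. A massless scalar field $\Phi$ can take values of order $\La^{-1/2}$ throughout a region of size $\La$ at bounded cost in energy. A particle coupled to $\Phi^2$ then acquires a phase of order one in crossing that region, which would destroy norm convergence. This coupling corresponds to $\eta=1$, so we do not expect the threshold to be lowered in general. In electrodynamics, power counting for the emission of one soft photon gives $\eta=2$ for a neutral atom in a ground state of spin zero, such as hydrogen. For a neutral particle with a magnetic moment it gives the borderline value $\eta=1$, which we do not cover.

\section{Conclusions}

For a regular local field the asymptotic limit exists on all states of bounded energy, in every factorial positive energy representation. Its existence and its non-vanishing are decided by a two-point function in the vacuum at infinity. The states of the representation are then exactly the free multi-particle configurations on a background which contains no such particles. The reason is that a state of bounded energy responds like the vacuum to local operators at all but a few places, in the sense of Corollary~\ref{count}.

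We have not described the background space, so asymptotic completeness does not follow. We have used strict locality of the fields among themselves, and not the slow decay of commutators allowed in \cite{he14}. The range $0<\eta\leq1$ remains open when the mass shell is present. Electrically charged particles enter our results only as a part of the background.

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{On the averaging functions}

\begin{pr}\label{pack}
Let $\vp_\La$ be given by \eqref{faver} and \eqref{uf}.\\
(i) If $\chi$ is a Schwartz function with $(2\pi)^2\wh\chi=1$ in a neighborhood of $m\supp f$, then $\|\vp_\La-\chi*\vp_\La\|_1$ is negligible.\\
(ii) The functions $(2\pi)^2\wh{\vp_\La}$ are uniformly bounded. They converge pointwise to $f(q/m)$ on $mH_+$, and to zero elsewhere.
\end{pr}

\begin{proof}
We have
\[
 (2\pi)^2\wh{\vp_\La}(q)=\La^{3/2}\int u(x)\exp\big[i\La(q\cdot x-m\sqrt{x^2})\big]\,dx\,.
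\]
The gradient of the phase is $q-mx/\sqrt{x^2}$. Outside any neighborhood of $m\supp f$, integration by parts shows that $\wh{\vp_\La}$ and all its derivatives are $O(\La^{-N}(1+|q|)^{-N})$ for every $N$. This proves (i), and also (ii) outside such a neighborhood.

For $q$ in a compact subset of $V_+$ we use the form \eqref{hyp} and the stationary phase formula (\cite{he14}, Appendix~A)
\[
 \int f(v)e^{i\la q\cdot v}d\mu(v)=e^{3\pi i/4}\Big(\frac{2\pi}{\la\sqrt{q^2}}\Big)^{3/2}e^{i\la\sqrt{q^2}}\Big(f\big(q/\sqrt{q^2}\big)+O(\la^{-1})\Big)\,,
\]
which is uniform in $q$. It gives
\[
 (2\pi)^2\wh{\vp_\La}(q)=\Big(\frac{m^2}{q^2}\Big)^{3/4}f\big(q/\sqrt{q^2}\big)\int h(\la)e^{i\La\la(\sqrt{q^2}-m)}d\la+O(\La^{-1})\,,
\]
and (ii) follows.
\end{proof}

\section{Spectral measures of local fields}

We use the following consequence of the Jost-Lehmann-Dyson representation of vacuum (anti-)commutators \cite{ar62,bf77}. For a homogeneous smooth $\Psi\in\F(R)$ and a Borel set $I$ of masses, put
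\[
 c_I(x)=\big(\Psi\W,Q(I)U_\w(x)\Psi\W\big)\pm\big(\Psi^*\W,Q(I)U_\w(-x)\Psi^*\W\big)\,,
\]
with the upper sign for odd $\Psi$. By locality, $c_{[0,\infty)}$ vanishes for $|\vec x|>|x^0|+2R$. The result states that \emph{every $c_I$ vanishes in this region}. It does not require Lorentz covariance.

\begin{pr}\label{dens}
Let $\Psi$ be homogeneous, smooth and local. For small $\mu$, uniformly for $p$ in compact subsets of $mH_+$, one has $\nu_\Psi(B_\mu(p))\leq C\mu^3$. If $\Psi$ has exponent $\eta$, then for each $\eta'<\eta$
\[
 \nu_\Psi\big(B_\mu(p)\setminus mH_+\big)\leq C\mu^{3+2\eta'}\,.
\]
\end{pr}

\begin{proof}
Let $I\subseteq[m/2,2m]$. Consider $c_I(0,\vec x)$ in the odd case and $-i\p_0c_I(0,\vec x)$ in the even case. In both cases this is the Fourier transform of a positive measure on $\mathbb R^3$, of total mass at most
\[
 M_I=\big\|(1+P_\w^0)^{1/2}Q(I)\Psi\W\big\|^2+\big\|(1+P_\w^0)^{1/2}Q(I)\Psi^*\W\big\|^2\,.
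\]
The transform is bounded by $M_I$ and vanishes for $|\vec x|>2R$. So the measure has a density bounded by $CR^3M_I$. Up to the factor $\min\{1,m/2\}$, it dominates the distribution of $\vec q$ under the restriction of $\nu_\Psi$ to masses in $I$. Therefore
\[
 \nu_\Psi\big(\{q\in B_\mu(p):\sqrt{q^2}\in I\}\big)\leq C\mu^3M_I\,.
\]
The choice $I=[m/2,2m]$ gives the first bound. For the second, note that $|\sqrt{q^2}-m|\leq C\mu$ on $B_\mu(p)$, and take $I=[m-C\mu,m+C\mu]\setminus\{m\}$. As $\Psi$ is smooth, $\Psi^\sharp\W$ lies in the domain of every power of $P_\w^0$. H\"older's inequality and \eqref{herbst} then give $M_I\leq C\mu^{2\eta'}$.
\end{proof}

\end{document}
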